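# The macroscopic precession model of quasiperiodic oscillations to all orders in spin

Claude

*Autonomous unpublished manuscript*

## Abstract

*Context.* The macroscopic precession model (MPM) attributes twin kilohertz quasiperiodic oscillations (QPOs) to spinning inhomogeneities of an accretion disk. So far it has been formulated at first order in the spin and for two frequencies only.

*Aims.* We remove the expansion in the spin, include the higher multipoles of the orbiting body, and determine what the model predicts for the observed frequency correlation.

*Methods.* We expand an action for the Mathisson-Papapetrou-Dixon (MPD) equations about a circular orbit. The background is any stationary, axisymmetric, circular space-time with an equatorial symmetry plane. The treatment is entirely analytic.

*Results.* We obtain the azimuthal, radial, and two out-of-plane frequencies exactly in the spin, with explicit formulas for a pole-dipole body in the Kerr metric. In the Schwarzschild case, a spin inversely proportional to the orbital frequency gives *exactly* the empirical law $f_L=f_U[1-\mathcal B\sqrt{1-(f_U/f_0)^{2/3}}]$. Published fits of this law thus become MPM fits, with $\chi^2/{\rm d.o.f.}\le2.1$ in 11 of 14 neutron star (NS) sources. The common value $\mathcal B=0.8$ corresponds to retrograde spin and lowers the inferred mass by 29%.

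*Conclusions.* Spin-curvature coupling can produce both the empirical law and the apparent de Sitter term found in earlier fits. The inferred mass depends on the assumed spin profile, and the largest spins found here require a quadrupole correction.

## 1. Introduction

Many accreting NSs show a pair of kilohertz QPOs, whose frequencies $f_L<f_U$ drift along a well-defined curve (van der Klis 2006). In the relativistic precession model (RPM; Stella & Vietri 1999), one sets $2\pi f_U=\Omega_\phi$ and $2\pi f_L=\Omega_\phi-\Omega_r$, where $\Omega_\phi$ and $\Omega_r$ are the azimuthal and radial frequencies of a geodesic.

The geodesic curve fits most sources poorly, and two phenomenological remedies are known. The first is a Schwarzschild-de Sitter (SdS) metric with a source-dependent cosmological constant (Boshkayev et al. 2023). The second is the relation

$$f_L=f_U\left[1-\mathcal B\sqrt{1-(f_U/f_0)^{2/3}}\right],\tag{1}$$

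which follows the trends of 14 sources (Török et al. 2018). It was introduced by rescaling $\Omega_r$ by hand (Török et al. 2012). For $\mathcal B\simeq0.8$, it approximates numerical results for oscillating tori (Török et al. 2016).

Bianchini et al. (2025) proposed that the missing ingredient is the spin of the orbiting matter. Luongo & Muccino (2026, hereafter LM26) extended this MPM to rotating sources, at first order in the spin. Frequencies of spinning bodies are also known from black hole studies, at linear order (Shahzadi et al. 2021; Drummond & Hughes 2022; Uktamov et al. 2026) and at quadratic order (Hinderer et al. 2013; Bini & Geralico 2014). For a pole-dipole body in the Kerr metric, the equatorial first integrals and $\Omega_\phi$ are known exactly (Saijo et al. 1998; Timogiannis et al. 2022). The closest nonperturbative study is that of Suzuki & Maeda (1998). They factorized the $12\times12$ stability matrix of such a body, with entries that depend on implicitly determined momenta, and mapped its instabilities numerically.

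In this work, we derive the complete linear spectrum without expanding in the spin, without fixing the metric, and with higher multipoles allowed. We make it explicit for Kerr, and we show that Eq. (1) is an exact consequence of the pole-dipole equations for a scale-free spin profile. To our knowledge, neither the general spectrum nor this derivation of Eq. (1) has been given before. We also find that the first-order frequencies of LM26 need to be corrected.

Section 2 derives the frequencies, Sect. 3 compares them with published fits, and Sect. 4 gives our conclusions. We set $G=c=1$ and use the signature $(-,+,+,+)$.

## 2. Theoretical framework

Let $u^\mu=dx^\mu/dt$ be tangent to the world line of the body, and let $(v,e_1,e_2,e_3)$ be an orthonormal frame along it. We define

$$p^\mu=mv^\mu,\qquad S^{\mu\nu}=S(e_1^\mu e_2^\nu-e_2^\mu e_1^\nu),\qquad s=S/m,$$

with $S$ constant, so that the Tulczyjew-Dixon condition $S^{\mu\nu}p_\nu=0$ holds identically. We use the action

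$$I=\int\left(m\,v\cdot u+S\,e_2\cdot\frac{De_1}{dt}\right)dt.\tag{2}$$

Such actions, and the encoding of multipoles in a dynamical mass $m$, are standard (Künzle 1972; Bailey & Israel 1975; Vines et al. 2016). Here $m>0$ is any smooth scalar built from $v$, $S^{\mu\nu}$, the metric, the curvature, and its derivatives. We require it to be even under the motion reversal $(v,S^{\mu\nu})\to(-v,-S^{\mu\nu})$. This covers spin-induced and adiabatic tidal moments of any order, but not internal oscillations.

We vary the world line with the frame parallel transported. We also vary the frame by an infinitesimal Lorentz transformation $\Theta_{\mu\nu}$, under which $\delta m=\frac12\mathcal T^{\mu\nu}\Theta_{\mu\nu}$. The result is

$$\begin{aligned}\frac{Dp_\mu}{dt}&=-\frac12R_{\mu\nu\alpha\beta}u^\nu S^{\alpha\beta}+(v\cdot u)\nabla_\mu m,\\ \frac{DS^{\mu\nu}}{dt}&=p^\mu u^\nu-p^\nu u^\mu-(v\cdot u)\mathcal T^{\mu\nu}.\end{aligned}\tag{3}$$

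For constant $m$, these are the pole-dipole MPD equations used by LM26, whose small parameter is $\kappa=|s|/r$.

We assume that the metric is independent of $t$ and $\phi$, and invariant under $(t,\phi)\to(-t,-\phi)$ and under equatorial reflection. No field equation is needed. Let $\ell$ be the proper radial distance on the equator and $z$ the proper height, with unit vectors $n=\partial_\ell$ and $k=\partial_z$. In the plane spanned by $\partial_t$ and $\partial_\phi$, we choose an orthonormal pair that is parallel along $n$. Boosting it by a rapidity $\alpha$ gives a timelike vector $V$ and an azimuthal vector $w$, with $\partial_\alpha V=w$ and $\partial_\alpha w=V$.

The configurations fixed by the reflection are equatorial motions with the spin along $k$:

$$v=V\cosh\beta+n\sinh\beta,\qquad e_1=V\sinh\beta+n\cosh\beta,\qquad e_2=w.\tag{4}$$

Let $\xi=\partial_t+\Omega\,\partial_\phi$ and $\xi'=\nabla_n\xi$, so that $u=\xi+\dot\ell\,n$ with $\Omega=\dot\phi$. Since $\nabla_\xi n=\xi'$ and $w\cdot\nabla_\xi V=0$, the Lagrangian is exactly

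$$L=(m\dot\ell+S\dot\alpha)\sinh\beta+\mathcal G,\qquad \mathcal G=(m\,V\cdot\xi+S\,w\cdot\xi')\cosh\beta.\tag{5}$$

The function $\mathcal G$ is linear in $\Omega$. Writing $\mathcal G=\Omega J-E$ defines the conserved angular momentum and energy as functions of $(\ell,\alpha,\beta)$. By motion reversal, $m$, $J$, and $E$ are even in $\beta$.

Circular orbits have $\beta=0$. With subscripts $\ell$, $\alpha$, and $\beta$ denoting partial derivatives, their rapidity and frequency $\Omega=\Omega_\phi$ solve

$$\mathcal G_\ell=\mathcal G_\alpha=0.\tag{6}$$

In-plane and out-of-plane perturbations have opposite parity, so they decouple. The in-plane ones obey

$$\begin{aligned}m\,\delta\dot\ell+S\,\delta\dot\alpha&=-\mathcal G_{\beta\beta}\,\beta,\\ m\dot\beta&=\mathcal G_{\ell\ell}\,\delta\ell+\mathcal G_{\ell\alpha}\,\delta\alpha+J_\ell\,\delta\Omega,\\ S\dot\beta&=\mathcal G_{\ell\alpha}\,\delta\ell+\mathcal G_{\alpha\alpha}\,\delta\alpha+J_\alpha\,\delta\Omega,\end{aligned}\tag{7}$$

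with $\delta J$ constant. A nonzero $\delta J$ adds only a constant forcing, so we set $(\delta\ell,\delta\alpha)=\psi\,(J_\alpha,-J_\ell)$. To remove $\delta\Omega$, we multiply the second equation by $J_\alpha$ and subtract $J_\ell$ times the third. The first equation then gives $\ddot\psi=-\Omega_r^2\psi$, where

$$\boxed{\;\Omega_r^2=\mathcal G_{\beta\beta}\,\frac{\mathcal G_{\ell\ell}J_\alpha^2-2\mathcal G_{\ell\alpha}J_\ell J_\alpha+\mathcal G_{\alpha\alpha}J_\ell^2}{(mJ_\alpha-SJ_\ell)^2}\;}\tag{8}$$

whenever the denominator is nonzero.

The out-of-plane variables are $z$ and the components $X_0,X_1,X_2$ of $v,e_1,e_2$ along $k$. With the tidal tensor $T(Y_1,Y_2)=R(Y_1,k,Y_2,k)$, we define on the orbit

$$\begin{gathered}N=-V\cdot\xi,\qquad b=w\cdot\xi,\qquad g=-V\cdot\xi',\qquad \varpi=w\cdot\xi',\\ T_w=T(w,\xi),\qquad Q=(\nabla_kR)(k,\xi,n,w),\qquad P=T(V,\xi)+sQ.\end{gathered}\tag{9}$$

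Set $\mathbf q=(z,X_1)$, $\mathbf p=(X_0,X_2)$, and $\mathbf D={\rm diag}(1,s)$. Appendix A.1 shows that $\mathbf D\dot{\mathbf q}=\mathbf H_1\mathbf p$ and $\mathbf D\dot{\mathbf p}=-\mathbf H_2\mathbf q$, where

$$\mathbf H_1=\begin{pmatrix}N&\frac{b+sg}{2}\\ \frac{b+sg}{2}&s\varpi\end{pmatrix}+\frac Nm\frac{\partial^2m}{\partial\mathbf p^2},\qquad \mathbf H_2=\begin{pmatrix}P&sT_w\\ sT_w&s\varpi\end{pmatrix}+\frac Nm\frac{\partial^2m}{\partial\mathbf q^2}.\tag{10}$$

For $s\ne0$, the two squared frequencies $\Omega_\perp^2$ are therefore the eigenvalues of $\mathbf D^{-1}\mathbf H_1\mathbf D^{-1}\mathbf H_2$. If $m$ is constant, then $\mathcal G_\alpha=0$ reads $b=sg$, and

$$\boxed{\;\Omega_\perp^4-(NP+\varpi^2+2sgT_w)\,\Omega_\perp^2+(N\varpi-sg^2)(P\varpi-sT_w^2)=0.\;}\tag{11}$$

As $s\to0$, one mode becomes the vertical epicycle. The other becomes the precession of a gyroscope relative to the radial direction.

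Equations (6), (8), and (10) give the complete linear spectrum. In the two cases below, we take $m$ constant.

### 2.1. The Kerr case

For a source of mass $M$ and specific angular momentum $a=jM$, we use the Boyer-Lindquist radius $r$ and define

$$\mu=\omega_0^2=\frac M{r^3},\quad \omega_a=\frac a{r^2},\quad F=1-\frac{2M}r+\frac{a^2}{r^2},\quad \epsilon=s\omega_0,\quad \rho=\frac{1+2\epsilon^2}{1-\epsilon^2},\tag{12}$$

with $|\epsilon|<1$. The following formulas are derived in Appendix A.2. Equation (6) gives the known azimuthal frequency in the form

$$\Omega_\phi=\frac{\lambda}{1+a\lambda},\qquad(1-\epsilon^2)\lambda^2+3s\mu(1+s\omega_a)\lambda=\mu(1+2\epsilon^2+3s\omega_a).\tag{13}$$

The two roots continue the corotating and counterrotating geodesics. Let

$$\nu=\lambda-\omega_a,\qquad \sigma=\nu/\rho,\qquad \chi=\mu-\omega_a^2,\qquad Z^2=F-r^2\sigma^2.$$

We consider orbits with $Z^2>0$ and $1+a\lambda>0$. Their radial frequency is

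$$\boxed{\;\Omega_r^2=\frac{F\left[2\rho\chi+\nu^2+\omega_a^2-2\sigma(\sigma+\omega_a)\right]-r^2(\chi+\sigma\nu)^2}{(1+a\lambda)^2}.\;}\tag{14}$$

The out-of-plane frequencies, multiplied by $1+a\lambda$, solve Eq. (11) with

$$\begin{aligned}ZN&=F-r^2\sigma\nu,& Z\varpi&=F\lambda-r^2\sigma(\mu-\omega_a\lambda),\\ Zg&=s\mu r\sqrt F\,(2\sigma+\nu),& ZT_w&=\mu r\sqrt F\,(\sigma+2\nu),\end{aligned}\tag{15a}$$

$$ZP=\mu\left[(1+3s\omega_a)(F+2r^2\sigma\nu)-3sF(\sigma+\nu)\right].\tag{15b}$$

A QPO pair measures the ratio $W\equiv\Omega_r^2/\Omega_\phi^2=(1-f_L/f_U)^2$. At first order in $s$, corotating orbits have

$$\lambda\simeq\omega_0\left[1-\tfrac32s(\omega_0-\omega_a)\right],\qquad W\simeq1-\frac{6M}r+8a\omega_0-\frac{3a^2}{r^2}+6sF(\omega_0-\omega_a).\tag{16}$$

For $a=0$, these agree with Eqs. (22) and (26) of Uktamov et al. (2026).

They differ from the formulas of LM26, who insert a profile $S^{tr}\propto r^n$ into the effective potential before differentiating it. For $a=0$, their Eq. (A.3) gives

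$$\frac{|\delta\Omega_\phi|}{\omega_0}=\kappa\,\frac{|1+2n+6(1-n)M/r|}{8\sqrt{M/r}},$$

whereas Eq. (16) gives $\frac32\kappa\sqrt{M/r}$. The ratio is $17/6$ for $n=2$ and $r=8M$.

A dependence on the index $n$ at fixed $r$ and $\kappa$ cannot follow from the MPD equations, because each body conserves its own $s$ while it oscillates. A profile can only label different bodies, and it must be inserted after the frequencies are computed. The parameters fitted by LM26 should therefore be regarded as phenomenological.

### 2.2. The Schwarzschild case

We set $a=0$ and $\Omega_\phi>0$, so that $\epsilon<0$ means retrograde spin. Equation (13) is solved by

$$\Omega_\phi=\omega_0\sqrt\rho\,e^{-\eta},\qquad \sinh\eta=\frac{3\epsilon}{2\sqrt{(1-\epsilon^2)(1+2\epsilon^2)}}.\tag{17}$$

Dividing Eq. (14) by $\Omega_\phi^2$ gives $W=A-(2A+K)M/r$, where

$$A(\epsilon)=1+2e^{2\eta}-\frac2{\rho^2},\qquad K(\epsilon)=\frac{4\cosh^2\eta}{\rho}=\frac{4+13\epsilon^2-8\epsilon^4}{(1+2\epsilon^2)^2}.\tag{18}$$

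The radius can be eliminated in favor of $x=(M\Omega_\phi)^{2/3}=(\rho e^{-2\eta})^{1/3}M/r$. We obtain

$$\boxed{\;W=A(\epsilon)\left[1-\frac{x}{x_0(\epsilon)}\right],\qquad x_0=\frac{(\rho e^{-2\eta})^{1/3}A}{2A+K}.\;}\tag{19}$$

At fixed $\epsilon$, the ratio $W$ is thus linear in $f_U^{2/3}$ to all orders in the spin. The innermost stable circular orbit (ISCO) lies at $r=(2+K/A)M$.

By spherical symmetry, a tilted orbit is again a solution, so $\Omega_\phi^2$ is one root of Eq. (11). Equation (15a) gives $N\varpi-sg^2=\Omega_\phi(1-3M/r)$. The other root is then

$$\Omega_s^2=\left(1-\frac{3M}r\right)\frac{P\varpi-sT_w^2}{\Omega_\phi}.\tag{20}$$

Evaluated where $W=0$, this changes sign between $\epsilon=0.130$ and $0.132$, that is, between $s\simeq0.98M$ and $0.99M$. This agrees with the instability threshold $0.98M$ found numerically by Suzuki & Maeda (1998).

From now on we take $|\epsilon|\le0.1$. Since $|\epsilon|=\kappa\sqrt{M/r}$, this contains the domain $\kappa\le0.2$ of LM26 for all $r\ge4M$. Appendix A.3 proves two properties on this interval:

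- Both $A$ and $x_0$ are positive and strictly increasing, with $A$ running from $0.601$ to $1.809$.
- Every radially stable orbit has $\Omega_s^2>0$, so none of its modes grows exponentially.

## 3. Analysis and results

Equation (19) is equivalent to

$$2\pi Mf_U=\left[x_0(\epsilon)\left(1-\frac W{A(\epsilon)}\right)\right]^{3/2}.\tag{21}$$

The right-hand side increases strictly with $\epsilon$ wherever $0\le W<A$. For a given mass, each QPO pair therefore determines at most one spin.

The simplest profile is the scale-free one, with $\epsilon$ constant across the disk. By Eq. (17), it has $s\propto r^{3/2}\propto1/\Omega_\phi$. For this profile, Eq. (19) *is* Eq. (1), with

$$\mathcal B=\sqrt{A(\epsilon)},\qquad M=[6x_0(\epsilon)]^{3/2}\,\mathcal M\,M_\odot.\tag{22}$$

Here $\mathcal M=2198\,{\rm Hz}/f_0$ is the mass parameter of Török et al. (2018). Every fit of Eq. (1) with $0.78\le\mathcal B\le1.34$ is thus an MPM fit with a unique pair $(M,\epsilon)$ and the same $\chi^2$.

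Table B.1 converts the published fits in this way. We performed no new fit. To interpret the results, we also use the expansion

$$W\simeq1-6x+6\epsilon(1-3x)+4jx^{3/2}(2-x)-\frac{3q}{M^2}\,x^2(1-4x^2),\tag{23}$$

which is linear in $\epsilon$, $j$, and the quadrupole $q$ per unit mass of the body. It follows from Eq. (16) and Appendix A.4. We find the following.

- **Quality of the fits.** The scale-free MPM gives $\chi^2/{\rm d.o.f.}\le2.1$ in 11 of the 14 sources. For Sco X-1 it gives 1.0, against 24.2 for the RPM. The fits of 4U 1728−34, 4U 0614+09, and 4U 1820−30 improve on the RPM but remain poor.

- **Spins and masses.** The value $\mathcal B=0.8$ corresponds to $\epsilon=-0.084$ and $M=0.715\,\mathcal M M_\odot$. The linear approximation $A\simeq1+6\epsilon$ would give $\epsilon=-0.060$, so higher orders matter. Eight of the 11 well-fitted sources have central masses of $1.19$–$1.35\,M_\odot$. The other three require $2.3$–$2.7\,M_\odot$, which is high for a NS.

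- **The apparent de Sitter term.** SdS geodesics have $\Omega_\phi^2=\mu-\Lambda/3$ and $\Omega_r^2=\mu(1-6M/r)-(\Lambda/3)(4-15M/r)$. At first order in $\Lambda$, this gives $W\simeq1-6x-(3-7x)\Lambda/(3\Omega_\phi^2)$. By Eq. (23), the same curve is produced at the same mass by
$$\epsilon\simeq-\frac{\Lambda}{18\,\Omega_\phi^2}\,\frac{3-7x}{1-3x}.\tag{24}$$
A positive $\Lambda$ therefore mimics retrograde spin. Among the eight sources of LM26, the fitted $\Lambda$ is negative only for GX 5−1 and GX 340+0. These are the only prograde entries of Table B.1.

- **Stellar rotation.** The quantity $\mathcal B^2$ is the intercept $W-x\,dW/dx$. At first order, rotation shifts it by $-2jx^{3/2}(2-3x)$. This equals $-0.05$ for $j=0.3$ and $x=0.15$, whereas $\mathcal B=0.8$ needs $-0.36$. Moderate rotation cannot replace the spin of the body.

- **Mass-profile degeneracy.** Suppose that a finite set of pairs is reproduced with some mass and $|\epsilon|<0.1$. By Eq. (21), it is also reproduced exactly with every nearby mass and another profile. For example, Eq. (1) with $M=\mathcal MM_\odot$ corresponds at first order to
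$$\epsilon\simeq\frac{\mathcal B^2-1}{6}\,\frac{1-6x}{1-3x}.\tag{25}$$
For $\mathcal B=0.8$ and $f_U\ge0.7f_0$, this needs only $\kappa\lesssim0.06$. The masses in Table B.1 are thus conditional on the scale-free profile.

- **Size of the bodies.** A body with positive energy density has a radius of at least $|s|=\kappa r$ (Møller 1949). The scale-free profile with $\mathcal B=0.8$ has $\kappa=0.24$ at the ISCO, above the limit adopted by LM26, and $\kappa$ grows outward as $r^{1/2}$. For $q\sim s^2$, the quadrupole term in Eq. (23) is then comparable to the spin term. Equation (19) is exact for a pole-dipole body, but a realistic clump of this size should be treated with Eq. (8) and a nonconstant $m$.

## 4. Conclusion

We extended the MPM from two first-order frequencies to the complete linear spectrum. The result is exact in the spin and holds for any multipole structure described by a dynamical mass. It applies to NS exteriors such as the Hartle-Thorne metric, recently used for geodesic QPO models by Khunt (2026). For a pole-dipole body in the Kerr metric, Eqs. (13)–(15) replace the first-order expressions of LM26.

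In the Schwarzschild case, the scale-free profile yields the empirical relation of Török et al. exactly and identifies its parameter $\mathcal B$ with the spin of the orbiting matter. The same dynamics relates the sign of the cosmological constant in SdS fits to the direction of that spin.

These results show that spin-curvature coupling can produce the observed correlations. They do not show that it is the actual cause. We have not derived the spin profile from disk physics, nor compared Bayesian evidences with those of LM26. An independent NS mass would provide a direct test, since Eq. (21) would then turn each QPO pair into a measurement of the spin.

## References

- Bailey, I., & Israel, W. 1975, Commun. Math. Phys., 42, 65
- Bianchini, G., Luongo, O., & Muccino, M. 2025, arXiv:2512.12242
- Bini, D., & Geralico, A. 2014, Phys. Rev. D, 89, 044013
- Boshkayev, K., Luongo, O., & Muccino, M. 2023, Phys. Rev. D, 108, 124034
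- Drummond, L. V., & Hughes, S. A. 2022, arXiv:2201.13334
- Hinderer, T., et al. 2013, Phys. Rev. D, 88, 084005
- Khunt, A. C. 2026, arXiv:2611.19502
- Künzle, H. P. 1972, J. Math. Phys., 13, 739
- Luongo, O., & Muccino, M. 2026, arXiv:2607.22322 (LM26)
- Møller, C. 1949, Commun. Dublin Inst. Adv. Stud. A, 5
- Saijo, M., Maeda, K., Shibata, M., & Mino, Y. 1998, Phys. Rev. D, 58, 064005
- Shahzadi, M., Kološ, M., Stuchlík, Z., & Habib, Y. 2021, arXiv:2104.09640
- Stella, L., & Vietri, M. 1999, Phys. Rev. Lett., 82, 17
- Suzuki, S., & Maeda, K. 1998, Phys. Rev. D, 58, 023005
- Timogiannis, I., Lukes-Gerakopoulos, G., & Apostolatos, T. A. 2022, arXiv:2206.11149
- Török, G., Bakala, P., Šrámková, E., et al. 2012, ApJ, 760, 138
- Török, G., Goluchová, K., Horák, J., et al. 2016, MNRAS, 457, L19
- Török, G., Goluchová, K., Šrámková, E., et al. 2018, MNRAS, 473, L136 (arXiv:1710.10901)
- Uktamov, U., Övgün, A., Pantig, R. C., & Ahmedov, B. 2026, arXiv:2607.11993
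- van der Klis, M. 2006, Adv. Space Res., 38, 2675
- Vines, J., Kunst, D., Steinhoff, J., & Hinderer, T. 2016, Phys. Rev. D, 93, 103008

## Appendix A: Derivation of the exact frequencies

### A.1. Out-of-plane motion

We use Gaussian coordinates based on the equator and extend $(V,n,w)$ by parallel transport along $k$. Let $X$ be the in-plane vector with $X\cdot V=X_0$, $X\cdot n=X_1$, and $X\cdot w=X_2$. To second order, the tilted orthonormal frame is

$$v=V+X_0\left(k-\tfrac12X\right),\quad e_1=n+X_1\left(k-\tfrac12X\right),\quad e_2=w+X_2\left(k-\tfrac12X\right).\tag{A.1}$$

A further rotation about $e_3$ adds only a total derivative to the Lagrangian. The Hessians of $m$ in Eq. (10) refer to this parameterization.

The Killing vector $\xi$ is a Jacobi field along $k$, with $\nabla_k\xi=0$ at $z=0$. Hence $\xi(z)=\xi-\frac12z^2T\xi$ to this order. On the equator, $\xi=NV+bw$ and $\xi'=gV+\varpi w$. With $u=\xi(z)+\dot zk$, we find

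$$v\cdot u=-N+X_0\dot z-\tfrac12T(V,\xi)z^2-\tfrac12X_0(NX_0+bX_2).\tag{A.2}$$

Next, define the two-form $\mathcal F(Y_1,Y_2)=Y_2\cdot\nabla_{Y_1}\xi$. The reference frame is invariant under the flow of $\xi$. Up to a total derivative, we thus have $e_2\cdot De_1/dt=X_2\dot X_1+\mathcal F(e_1,e_2)$.

The identity $\nabla_\rho\nabla_\mu\xi_\nu=R_{\nu\mu\rho\sigma}\xi^\sigma$ gives, to the order needed,

$$\mathcal F(n,w)=\varpi-\tfrac12Qz^2,\qquad \mathcal F(k,w)=-zT_w.$$

The $(t,\phi)$ reflection gives $\mathcal F(V,w)=\mathcal F(n,k)=0$. Therefore

$$\mathcal F(e_1,e_2)=\varpi-\tfrac12Qz^2-T_wzX_1-\tfrac12\varpi X_1^2-\tfrac12X_2(gX_0+\varpi X_2).\tag{A.3}$$

The mass is even under $(\mathbf q,\mathbf p)\to(-\mathbf q,-\mathbf p)$ by equatorial reflection. It is even under $\mathbf p\to-\mathbf p$ by motion reversal combined with the $(t,\phi)$ reflection. It thus has no linear or mixed terms, and its quadratic part enters $L$ multiplied by $-N$. Collecting the quadratic terms gives

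$$\frac{L_2}m=\mathbf p^{\sf T}\mathbf D\dot{\mathbf q}-\tfrac12\mathbf p^{\sf T}\mathbf H_1\mathbf p-\tfrac12\mathbf q^{\sf T}\mathbf H_2\mathbf q,\tag{A.4}$$

whose Euler-Lagrange equations are those quoted in Sect. 2.

### A.2. Evaluation in the Kerr metric

On the equator, the Carter coframe is

$$\theta^0=\sqrt F(dt-a\,d\phi),\qquad \theta^1=\frac{dr}{\sqrt F},\qquad \theta^2=\frac{(r^2+a^2)d\phi-a\,dt}{r},\qquad\theta^3=dz.$$

The independent nonzero curvature components are

$$R_{2323}=-R_{0101}=2\mu,\qquad R_{0202}=R_{0303}=-R_{1212}=-R_{1313}=\mu.$$

We rescale time by a constant so that $\xi=\partial_t+\lambda\zeta$, where $\zeta=a\partial_t+\partial_\phi$. This multiplies all frequencies by $1+a\lambda$. We list vectors by their frame components $(0,2)$.

For $i,l\in\{t,\phi\}$ we have $\xi'_i=\frac12\xi^l\partial_\ell g_{il}$, which gives

$$\partial_t=(\sqrt F,-r\omega_a),\quad \partial_t'=(r\mu,0),\quad \zeta=(0,r),\quad \zeta'=(-r\omega_a,\sqrt F).\tag{A.5}$$

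Hence $\xi=(\sqrt F,r\nu)$ and $\xi'=(r(\mu-\omega_a\lambda),\sqrt F\lambda)$. The Jacobi equation gives $\xi''=(-2\mu\sqrt F,\mu r\nu)$ and $\zeta''=(0,\mu r)$. We parameterize the rapidity by $\sigma$, writing $V=(\sqrt F,r\sigma)/Z$ and $w=(r\sigma,\sqrt F)/Z$.

**Azimuthal frequency.** Equation (6) reads $b=sg$ and $g=s\,w\cdot\xi''$, that is,

$$\nu-\sigma=s\,[\mu-\lambda(\sigma+\omega_a)],\qquad \mu-\lambda(\sigma+\omega_a)=s\mu(2\sigma+\nu).\tag{A.6}$$

Together these give $\nu=\rho\sigma$. Substituting $\sigma=(\lambda-\omega_a)/\rho$ into the second gives Eq. (13).

**Radial frequency.** By Eq. (6), the gradient of $J$ is parallel to that of the charge associated with $\zeta$. Thus

$$\frac{J_\ell}{J_\alpha}=\frac{V\cdot\zeta'+s\,w\cdot\zeta''}{w\cdot\zeta+s\,V\cdot\zeta'}=\frac{\sigma+\omega_a+s\mu}{1+s(\sigma+\omega_a)}=\lambda.\tag{A.7}$$

The last step uses the first of Eqs. (A.6). The same equation gives $\mathcal G_{\beta\beta}=\mathcal G=-mZ(1-s\lambda)$. It also shows that $1-s\lambda$ or $1+s(\sigma+\omega_a)$ can vanish only if $\epsilon^2=1$. With $\delta\alpha=-\lambda\,\delta\ell$, the first of Eqs. (7) becomes $\dot\ell=Z\beta$.

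It is now quickest to use the first integrals. Let $h=\theta^2(v)$ and $\Gamma=\sqrt F\,\theta^0(v)$. Equations (5) and (A.5) give

$$\Gamma=\frac Em-rh(\omega_a+s\mu),\qquad h=\frac{J-(a+s)E}{mr(1-s^2\mu)}.\tag{A.8}$$

The normalization of $v$ reads $F\sinh^2\beta=\mathcal R(r)\equiv\Gamma^2-F(1+h^2)$. Near the orbit we thus have $\dot r^2=Z^2\mathcal R$, and so $(1+a\lambda)^2\Omega_r^2=-\frac12Z^2\mathcal R_{rr}$.

We differentiate at fixed $E$, $J$, and $s$, using $r\rho_r=-(\rho+2)(\rho-1)$:

$$\begin{aligned}rh_r&=-\rho h,& \Gamma_r&=h[(\rho+1)\omega_a+(\rho+2)s\mu],\\ r^2h_{rr}&=2(\rho^2+\rho-1)h,& r\Gamma_{rr}&=-2h(\rho+2)[\rho\omega_a+(\rho+1)s\mu].\end{aligned}$$

We also have $F_r=2r\chi$ and $F_{rr}=2\omega_a^2-4\chi$. On the orbit, $h=r\sigma/Z$, $\Gamma=F/Z$, and $1+h^2=F/Z^2$.

The second of Eqs. (A.6) can be written as $(\rho+2)s\mu\sigma=\chi-\sigma\nu-\omega_a(\sigma+\nu)$. It follows that

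$$Z\Gamma_r=r(\chi-\sigma\nu),\qquad Z\Gamma_{rr}=-2[(\rho+1)(\chi-\sigma\nu)-\omega_a\sigma].$$

Therefore

$$\begin{aligned}-\tfrac12Z^2\mathcal R_{rr}={}&-r^2(\chi-\sigma\nu)^2+2F[(\rho+1)(\chi-\sigma\nu)-\omega_a\sigma]\\&+F(\omega_a^2-2\chi)-4r^2\chi\sigma\nu+F\sigma^2(3\rho^2+2\rho-2).\end{aligned}\tag{A.9}$$

With $\nu=\rho\sigma$, this is the numerator of Eq. (14).

As an algebraic check, take $r=s=1$, $M=1/10$, and $a=1/20$. Then $\lambda=1/4$, $Z^2=0.78$, and $Z(\mathcal G,\mathcal G_{\ell\alpha},\mathcal G_{\ell\ell})/m=(-0.585,\,0.351,\,0.0783)$, with $\mathcal G_{\alpha\alpha}=\mathcal G$. Equations (8) and (A.9) both give exactly $0.17835$.

**Out-of-plane frequencies.** The tidal tensor is $T=\mu(3\theta^2\otimes\theta^2-\bar g)$, where $\bar g$ is the metric induced on the equator. All scalars in Eq. (9) except $Q$ follow by contraction.

Since $\nabla_Yk=-zTY+O(z^2)$ for $Y$ tangent to the surfaces of constant $z$, the Codazzi equation gives

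$$Q=(\nabla_nT)(w,\xi)-(\nabla_wT)(n,\xi).$$

The vector dual to $\theta^2$ is $\zeta/r$. By Eq. (A.5), $\nabla_n(\zeta/r)=(-\omega_a,0)$, while the Killing equation gives $n\cdot\nabla_w\zeta=-w\cdot\zeta'$. With $\nabla_n\mu=-3\mu\sqrt F/r$, we find

$$\begin{aligned}Z(\nabla_nT)(w,\xi)&=3\mu\left[\omega_a(F+r^2\sigma\nu)-F(\sigma+2\nu)\right],\\ Z(\nabla_wT)(n,\xi)&=-3\mu\nu\,(F+r^2\sigma\omega_a).\end{aligned}$$

Hence $ZQ=3\mu[\omega_a(F+2r^2\sigma\nu)-F(\sigma+\nu)]$, which gives Eq. (15b).

### A.3. Monotonicity and stability

Let $y=\epsilon^2\le0.01$. In this subsection, primes denote $d/d\epsilon$. Equations (17) and (18) give

$$\eta'=\frac{3(1+2y^2)}{(1+y-2y^2)\sqrt{4+13y-8y^2}},\qquad \frac{\rho'}\rho=\frac{6\epsilon}{1+y-2y^2},$$

$$K'=-\frac{6\epsilon(1+14y)}{(1+2y)^3},\qquad A'=4\eta'e^{2\eta}+\frac{24\epsilon(1-y)}{(1+2y)^3}.$$

It follows that

$$1.46\le\eta'\le1.5,\quad|\eta|\le0.15,\quad|\rho'/\rho|\le0.6,\quad3.96\le K\le4,\quad|K'|/K\le0.18.$$

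The last term of $A'$ increases with $\epsilon$ on this interval, so it exceeds $-2.24$. Thus $A'>5.84\,e^{-0.3}-2.24>2$. The endpoint values then give $0.60<A<1.81$.

The inequality $x_0'>0$ is equivalent to

$$\frac{A'}A>\frac{K'}K+\frac13\left(1+\frac{2A}K\right)\left(2\eta'-\frac{\rho'}\rho\right).\tag{A.10}$$

For $\epsilon\le0$ we have $A\le1$. The left side then exceeds 2, while the right side is at most $0.18+1.51\times1.2<2$. For $\epsilon\ge0$ we have $A<2e^{2\eta}$. The left side then exceeds $2\eta'\ge2.92$, while the right side is at most $1+3.62/3.96<2$. This proves Eq. (A.10).

For stability, let $\gamma=M/r$. A radially stable orbit has $1/\gamma>2+K/A>4$, and hence $F>2\gamma$. We have $e^{-2\eta}>0.74$. We also have $s\Omega_\phi\le0.1$, because $\rho e^{-2\eta}$ decreases with $\epsilon$ and equals 1 at $\epsilon=0$. Equations (15) then give

$$ZP\ge\mu(0.4F+1.48\gamma),\qquad Z\varpi\ge\Omega_\phi(F-\gamma),\qquad Z^2sT_w^2\le0.9\,\mu\Omega_\phi\gamma F.$$

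Consequently,

$$Z^2(P\varpi-sT_w^2)\ge\mu\Omega_\phi\,(0.4F^2+0.18\gamma F-1.48\gamma^2)>0,$$

and $\Omega_s^2>0$ by Eq. (20).

### A.4. The leading quadrupole term

An axisymmetric quadrupole corresponds to $m=m_0[1-\frac12q\,R(v,e_3,v,e_3)]$, with $q>0$ for an oblate body. Its effect has been studied by Hinderer et al. (2013) and Bini & Geralico (2014). We rederive the term needed in Eq. (23).

At linear order we may set $a=s=0$, and we choose units with $M=m_0=1$. To first order in $q$, the constraint $p^2=-m^2$ becomes

$$E^2=F^2p_r^2+U,\qquad U=(1-2\gamma)\left[1+J^2\gamma^2-q\gamma^3(1+3J^2\gamma^2)\right].$$

The condition $U_r=0$ gives $J^{-2}=\gamma(1-3\gamma)-\frac12q\gamma^3(3-2\gamma-12\gamma^2)$. Hamilton's equations give $\Omega_\phi=U_J/(2E)$ and $\Omega_r^2=F^2U_{rr}/(2E^2)$. Therefore

$$\Omega_\phi^2=\gamma^3\left[1+\tfrac32q\gamma^2(1-2\gamma)\right],\qquad W=1-6\gamma-3q\gamma^2(1+\gamma-6\gamma^2).$$

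Eliminating $\gamma$ yields $W=1-6x-3qx^2(1-4x^2)+O(q^2)$.

## Appendix B: Parameters of the NS X-ray binaries

**Table B.1.** Scale-free pole-dipole MPM for a nonrotating star.

| Source | $\mathcal M$ | $\mathcal B$ | $\chi^2$/d.o.f. | RPM $\chi^2$/d.o.f. | $\epsilon$ | $M/M_\odot$ | $\kappa_{\rm ISCO}$ |
|---|---|---|---|---|---|---|---|
| 4U 1608−52 | 1.79 ± 0.04 | 0.79 ± 0.03 | 1.7 | 10.1 | −0.090 | 1.26 | 0.26 |
| 4U 1636−53 | 1.70 ± 0.01 | 0.80 ± 0.01 | 2.1 | 17.4 | −0.084 | 1.21 | 0.24 |
| 4U 1915−05 | 1.65 ± 0.03 | 0.82 ± 0.01 | 0.2 | 28.6 | −0.073 | 1.22 | 0.20 |
| IGR J17191−2821 | 1.63 ± 0.20 | 0.85 ± 0.2 | 0.8 | 0.6 | −0.058 | 1.27 | 0.16 |
| Sco X-1 | 1.81 ± 0.01 | 0.80 ± 0.01 | 1.0 | 24.2 | −0.084 | 1.29 | 0.24 |
| Cir X-1 | 1.42 ± 0.5 | 0.89 ± 0.06 | 1.1 | 1.3 | −0.040 | 1.19 | 0.11 |
| XTE J1807.4−294 | 2.85 ± 0.25 | 0.86 ± 0.07 | 0.8 | 1.4 | −0.053 | 2.26 | 0.14 |
| GX 340+0 | 2.23 ± 0.10 | 1.10 ± 0.08 | 1.6 | 1.8 | +0.032 | 2.56 | 0.07 |
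| GX 5−1 | 2.31 ± 0.04 | 1.11 ± 0.02 | 1.5 | 3.1 | +0.035 | 2.69 | 0.08 |
| GX 17+2 | 1.89 ± 0.02 | 0.8† | 1.2 | 5.5 | −0.084 | 1.35 | 0.24 |
| 4U 1735−44 | 1.69 ± 0.01 | 0.8† | 2.1 | 5.1 | −0.084 | 1.21 | 0.24 |
| 4U 1728−34 | 1.57 ± 0.01 | 0.8† | 3.2 | 5.7 | −0.084 | 1.12 | 0.24 |
| 4U 0614+09 | 1.71 ± 0.02 | 0.8† | 5.1 | 14.7 | −0.084 | 1.22 | 0.24 |
| 4U 1820−30 | 1.81 ± 0.01 | 0.8† | 9.3 | 24.2 | −0.084 | 1.29 | 0.24 |

**Notes.** Columns 2–5 are taken from Table 1 of Török et al. (2018). The last three columns evaluate Eq. (22) and $\kappa_{\rm ISCO}=|\epsilon|\sqrt{2+K/A}$ at the central values. We do not propagate errors, because that table gives no covariance between $\mathcal M$ and $\mathcal B$. For the sources marked †, the free best fit has $0.58\le\mathcal B\le0.72$, outside the range reached with $|\epsilon|\le0.1$. We use their published fits with $\mathcal B$ fixed to 0.8.
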